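# AN ELEMENTARY PROOF OF THE SPARSITY BOUNDS FOR ENTROPY PENALIZATION

Claude

*Autonomous unpublished manuscript*

Let $h_1,\dots,h_N$ be functions with values in $[-1,1]$, and let $f_\lambda=\sum_j\lambda_jh_j$ be their mixture with weights $\lambda$. Let $\hat\lambda^\varepsilon$ and $\lambda^\varepsilon$ minimize the empirical risk and the true risk of $f_\lambda$, each penalized by $\varepsilon\sum_j\lambda_j\log\lambda_j$. Koltchinskii (2009) showed that if one of these solutions is approximately sparse, then so is the other, and he bounded the distance between them in terms of this sparsity. We give a short, self-contained proof of his theorem that uses no empirical process theory. Its only probabilistic ingredient is a Bernstein type inequality for the sample mean of a fixed function, which we also prove. The argument gives explicit constants and removes one term from the original bounds.

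**1. Introduction.** Consider independent observations $(X_1,Y_1),\dots,(X_n,Y_n)$ with common distribution $P$ on a product $S\times T$ of measurable spaces. Write $P_n$ for their empirical distribution, $\Pi$ for the law of $X_1$, and $Pg$, $P_ng$ for the integrals of a function $g$. Fix measurable functions $h_1,\dots,h_N:S\to[-1,1]$ and put $f_v:=\sum_jv_jh_j$ for $v\in\mathbb R^N$. We assume $N\ge2$, since the case $N=1$ is trivial.

Let $\Lambda$ be the simplex of probability vectors in $\mathbb R^N$. Given a loss $\ell:T\times\mathbb R\to\mathbb R_+$, write $(\ell\bullet f)(x,y):=\ell(y,f(x))$. For $\varepsilon>0$, we compare

$$
\hat\lambda^\varepsilon:=\operatorname*{argmin}_{\lambda\in\Lambda}\Big[P_n(\ell\bullet f_\lambda)+\varepsilon\sum_{j=1}^N\lambda_j\log\lambda_j\Big]\tag{1.1}
$$

with

$$
\lambda^\varepsilon:=\operatorname*{argmin}_{\lambda\in\Lambda}\Big[P(\ell\bullet f_\lambda)+\varepsilon\sum_{j=1}^N\lambda_j\log\lambda_j\Big].\tag{1.2}
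$$

Mixtures are compared in $L_2(\Pi)$, and weights by the symmetrized Kullback–Leibler divergence

$$
K(\nu,\lambda):=\sum_{j=1}^N(\nu_j-\lambda_j)\log\frac{\nu_j}{\lambda_j}.
$$

The main result of Koltchinskii (2009), Theorem 2 of that paper, bounds both distances when $\varepsilon$ is at least of order $\sqrt{\log N/n}$. The bound is small if most of the mass of $\lambda^\varepsilon$ sits on functions close to a subspace of low dimension. The proof controls a nonlinear empirical process on a two-parameter family of subsets of $\Lambda$. It uses Talagrand's inequality, two rounds of symmetrization and contraction, and a union bound over a double dyadic grid, and it ends by solving two coupled inequalities. The subject is developed further in Koltchinskii and Minsker (2010) and Koltchinskii (2011), and we know of no proof that avoids this machinery. Elementary analyses of Kullback–Leibler penalties do exist [see, e.g., Paik, Zhou, Telgarsky and Tibshirani (2025)], but those we know give risk bounds of order $n^{-1/2}$, whereas the leading term here is of order $n^{-1}$.

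As in Koltchinskii (2009), we start from the first order conditions for (1.1) and (1.2), and at the end we deduce sparsity from a bound on $K$. Two observations replace everything in between.

First, we use the curvature of the empirical risk instead of that of the true risk. The random term then becomes linear in $\hat\lambda^\varepsilon-\lambda^\varepsilon$. To return from the empirical norm to $L_2(\Pi)$, we compare the two Gram matrices entry by entry, a device familiar from convex aggregation and the LASSO [Juditsky and Nemirovski (2000), van de Geer and Bühlmann (2009)]. By Pinsker's inequality, the penalty absorbs the error.

Second, the linear term is handled by completing a square, which amounts to taking a Newton type step from $\lambda^\varepsilon$. For Hilbert norm penalties, bounding the error by the size of a Newton step and then by an effective dimension is an established method [Bach (2010), Marteau-Ferey, Ostrovskii, Bach and Rudi (2019); for least squares, Caponnetto and De Vito (2007)]. For the entropy, one must also know that the step changes each weight, however small, by at most half its value. We obtain this by noting that the relative change of the $j$th weight is a centered sample mean involving the residual of a ridge regression of $h_j$ on the dictionary.

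**2. Main results.**

2.1. *Assumptions on the loss.* Primes denote derivatives in the second variable. We assume that $\sup_y\ell(y,0)<\infty$, that $\ell(y,\cdot)$ is twice differentiable, and that, for some $B<\infty$ and $\tau\in(0,1]$,

$$
|\ell'(y,s)|\le B,\qquad \ell''(y,s)\ge2\tau,\qquad y\in T,\ |s|\le1.\tag{2.1}
$$

These conditions follow from those of Section 2.1 of Koltchinskii (2009), with $B$ and $\tau$ depending only on $\ell$. Put

$$
\kappa:=2B/\tau .
$$

Since $2B\ge\ell'(y,1)-\ell'(y,-1)\ge4\tau$, we have $\kappa\ge4$.

2.2. *Sparsity bounds.* Both objectives are continuous and strictly convex on $\Lambda$, so the minimizers exist and are unique. All their coordinates are positive, because moving a small mass $s$ onto a zero coordinate would change the objective by $\varepsilon s\log s+O(s)<0$. We may therefore define

$$
H:=\big(\langle h_i,h_j\rangle_{L_2(\Pi)}\big)_{i,j=1}^N,\qquad W:=\operatorname{diag}(1/\lambda_1^\varepsilon,\dots,1/\lambda_N^\varepsilon),\qquad G:=H+\varepsilon W,
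$$

and the *effective dimension* $d_\varepsilon:=\operatorname{tr}(G^{-1}H)$.

THEOREM 1. *Let $A\ge1$ and*

$$
\varepsilon\ge32\kappa\sqrt{\frac{A\log N}{n}}.\tag{2.2}
$$

*Then, with probability at least $1-N^{-A}$,*

$$
\|f_{\hat\lambda^\varepsilon}-f_{\lambda^\varepsilon}\|_{L_2(\Pi)}^2+\varepsilon K(\hat\lambda^\varepsilon,\lambda^\varepsilon)\le64\kappa^2\,\frac{d_\varepsilon+4A\log N}{n}.\tag{2.3}
$$

The sparsity bounds follow by estimating the trace $d_\varepsilon$. For a set $J\subset\{1,\dots,N\}$ and a finite-dimensional subspace $L\subset L_2(\Pi)$, let

$$
d:=\dim(L),\qquad\rho:=\max_{j\in J}\|P_{L^\perp}h_j\|_{L_2(\Pi)}.
$$

Here $P_{L^\perp}$ is the orthogonal projector onto $L^\perp$, and $\rho:=0$ if $J$ is empty.

THEOREM 2. *Let $A\ge1$, assume (2.2), and put $C:=350\kappa^2$. With probability at least $1-N^{-A}$, simultaneously for all $J$ and $L$,*

$$
\sum_{j\notin J}\hat\lambda_j^\varepsilon\le C\Big[\sum_{j\notin J}\lambda_j^\varepsilon+\frac{d+A\log N}{n\varepsilon}+\rho^2\Big],\tag{2.4}
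$$

$$
\sum_{j\notin J}\lambda_j^\varepsilon\le C\Big[\sum_{j\notin J}\hat\lambda_j^\varepsilon+\frac{d+A\log N}{n\varepsilon}+\rho^2\Big]\tag{2.5}
$$

*and*

$$
\|f_{\hat\lambda^\varepsilon}-f_{\lambda^\varepsilon}\|_{L_2(\Pi)}^2+\varepsilon K(\hat\lambda^\varepsilon,\lambda^\varepsilon)\le C\Big[\frac{d+A\log N}{n}+\Big(\sum_{j\notin J}\lambda_j^\varepsilon+\rho^2\Big)\sqrt{\frac{A\log N}{n}}\,\Big].\tag{2.6}
$$

This contains Theorem 2 of Koltchinskii (2009), whose three bounds carry the same numbers. There, (2.6) is written with a maximum instead of a sum, which affects only the constant. The original bounds have $\rho$ in place of $\rho^2$, and $\rho\le1$. They also have an additional term, $U(L)\log N/(n\varepsilon)$ in the first two and $U(L)\log N/n$ in the third, where

$$
U(L):=1+\sup\{\|f\|_\infty:f\in L,\ \|f\|_{L_2(\Pi)}=1\}.
$$

The standing assumption $N\ge(\log n)^\gamma$ of that paper is not needed here.

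Theorem 1 of that paper follows as well. Take $L$ to be the span of $\{h_j:j\in J\}$, so that $\rho=0$ and $d\le\operatorname{card}(J)$. With $\delta:=\sqrt{(\operatorname{card}(J)+A\log N)/n}$, its hypothesis can be taken as $\varepsilon\ge32\kappa\delta$. This implies (2.2) and makes the middle terms of (2.4) and (2.5) at most $\delta$.

**3. Proofs.** We write $\|\cdot\|$ for the norm of $L_2(\Pi)$, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. The order on symmetric matrices is denoted by $\preceq$. Abbreviate

$$
\lambda:=\lambda^\varepsilon,\qquad\hat\lambda:=\hat\lambda^\varepsilon,\qquad u:=\hat\lambda-\lambda,\qquad K:=K(\hat\lambda,\lambda),\qquad Q:=\|f_u\|^2+\varepsilon K.
$$

Put $t:=4A\log N\ge1$ and $\eta:=\sqrt{t/n}$, so that (2.2) reads $\varepsilon\ge16\kappa\eta$. Since $H\preceq G$ and $\varepsilon W\preceq G$,

$$
G^{-1/2}HG^{-1/2}\preceq I,\qquad G^{-1}\preceq\varepsilon^{-1}\operatorname{diag}(\lambda_1,\dots,\lambda_N).\tag{3.1}
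$$

PROOF OF THEOREM 1. We use two elementary lemmas, which are proved afterwards.

LEMMA 1. *Let $x,y>0$ and $k:=(y-x)\log(y/x)$. Then:*

(i) $(y-x)^2\le k(x+y)/2$;

(ii) $y\le3x+k$;

(iii) $r(y-x)\le k/2+xr^2$ *whenever* $|r|\le1/2$.

LEMMA 2. *Let $\psi:S\times T\to\mathbb R^m$ be measurable, with $|\psi|\le b$ and $P(\psi\psi^\top)\preceq I$, and put $p:=P|\psi|^2$. If $t\ge1$ and $4b^2(p+t)\le n$, then, with probability at least $1-e^{-t}$,*

$$
|(P_n-P)\psi|^2\le32\,\frac{p+t}{n}.
$$

*Step 1: The basic inequality.* Both minimizers lie in the relative interior of $\Lambda$. Hence the derivative of each objective at its minimizer, in the direction $u$, vanishes:

$$
P_n[(\ell'\bullet f_{\hat\lambda})f_u]+\varepsilon\sum_ju_j\log\hat\lambda_j=0=P[(\ell'\bullet f_\lambda)f_u]+\varepsilon\sum_ju_j\log\lambda_j .
$$

Rearranging gives

$$
P_n[(\ell'\bullet f_{\hat\lambda}-\ell'\bullet f_\lambda)f_u]+\varepsilon K=(P-P_n)[(\ell'\bullet f_\lambda)f_u].
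$$

By (2.1), the first term is at least $2\tau P_nf_u^2$. Put

$$
h:=(h_1,\dots,h_N)^\top,\qquad\xi:=(\ell'\bullet f_\lambda)/B,\qquad z:=\kappa(P-P_n)(\xi h).
$$

The function $\xi$ is nonrandom and $|\xi|\le1$. Multiplying by $2/\tau$ and using $\tau\le1$, we obtain

$$
P_nf_u^2+2\varepsilon K\le\kappa(P-P_n)(\xi f_u)=\langle z,u\rangle.\tag{3.2}
$$

As $|f_u|\le2$, this gives $Q\le4+2\kappa\le\kappa^2$, which implies (2.3) when $\eta>1/6$. From now on, assume $\eta\le1/6$.

*Step 2: The event.* Define the nonrandom vector-valued functions

$$
\varphi:=G^{-1/2}h,\qquad g:=h-HG^{-1}h .
$$

By (3.1),

$$
|\varphi|^2\le1/\varepsilon,\qquad P(\varphi\varphi^\top)\preceq I,\qquad P|\varphi|^2=d_\varepsilon\le1/\varepsilon.\tag{3.3}
$$

The $j$th coordinate of $g$ is $g_j=h_j-f_v$, where $v$ solves $Gv=He_j$ and $e_j$ is the $j$th basis vector. Expanding the square,

$$
\|g_j\|^2+\varepsilon\langle Wv,v\rangle=H_{jj}-2\langle He_j,v\rangle+\langle Gv,v\rangle=H_{jj}-\langle Gv,v\rangle\le1 .
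$$

By the Cauchy–Schwarz inequality, $(\sum_i|v_i|)^2\le\sum_iv_i^2/\lambda_i=\langle Wv,v\rangle\le1/\varepsilon$. Thus

$$
\|g_j\|\le1,\qquad|g_j|\le1+\varepsilon^{-1/2}.\tag{3.4}
$$

We apply Lemma 2 to each of the functions $h_ih_j$, $\xi g_j$ and $\xi\varphi$. To check its hypotheses, put $\theta:=\min(\varepsilon,1)\ge6\eta$. By (3.3) and (3.4), each of these functions $\psi$ satisfies $P(\psi\psi^\top)\preceq I$, $|\psi|\le b:=2\theta^{-1/2}$ and $p\le1/\theta$. Therefore $4b^2(p+t)\le32t/\theta^2\le n$.

There are at most $N^2+N+1\le N^3$ functions, and the scalar ones have $p\le1\le t$. So, outside an event of probability at most $N^3e^{-t}\le N^{-A}$,

$$
\max_{i,j}|(P-P_n)(h_ih_j)|\le8\eta,\qquad\max_j|(P-P_n)(\xi g_j)|\le8\eta\tag{3.5}
$$

and

$$
|(P-P_n)(\xi\varphi)|^2\le32\,\frac{d_\varepsilon+t}{n}.\tag{3.6}
$$

*Step 3: Completing the square.* Suppose (3.5) and (3.6) hold. Lemma 1(i) and the Cauchy–Schwarz inequality give Pinsker's inequality in the form $(\sum_j|u_j|)^2\le K$. By the first bound in (3.5),

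$$
\|f_u\|^2-P_nf_u^2=\sum_{i,j}u_iu_j(P-P_n)(h_ih_j)\le8\eta K\le\varepsilon K.
$$

Together with (3.2), this yields $Q\le\langle z,u\rangle$.

Put $a:=G^{-1}z$ and $r:=Wa$, so that $r_j=a_j/\lambda_j$ and $z=Ha+\varepsilon r$. Then

$$
\varepsilon r=z-HG^{-1}z=\kappa(P-P_n)(\xi g),
$$

and the second bound in (3.5) gives $|r_j|\le8\kappa\eta/\varepsilon\le1/2$ for every $j$. Hence Lemma 1(iii) applies in each coordinate, with $x=\lambda_j$ and $y=\hat\lambda_j$:

$$
\begin{aligned}
Q\le\langle z,u\rangle&=\langle f_a,f_u\rangle_{L_2(\Pi)}+\varepsilon\sum_jr_ju_j\\
&\le\tfrac12\|f_u\|^2+\tfrac12\|f_a\|^2+\tfrac12\varepsilon K+\varepsilon\sum_ja_j^2/\lambda_j\\
&\le\tfrac12Q+\langle Ga,a\rangle .
\end{aligned}
$$

It follows that

$$
Q\le2\langle Ga,a\rangle=2|G^{-1/2}z|^2=2\kappa^2|(P-P_n)(\xi\varphi)|^2,
$$

and (3.6) gives (2.3). □

PROOF OF LEMMA 1. By convexity, the average of $1/s$ over the interval between $x$ and $y$ is at least its value $2/(x+y)$ at the midpoint. This is (i).

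If $y\ge3x$, then (i) gives $0\le y-x\le k$, which implies (ii) and (iii). If $y\le3x$, then (ii) is trivial, and (i) gives $(y-x)^2\le2xk$. Hence

$$
r(y-x)\le\frac{(y-x)^2}{4x}+xr^2\le\frac k2+xr^2.\qquad\square
$$

Lemma 2 is not new. Up to constants, it is a special case of Talagrand's inequality [see Bousquet (2002)], and related martingale bounds appear in Pinelis (1994) and Janz (2026). We prove it directly, by applying the usual exponential moment argument [cf. Freedman (1975)] to the squared norm.

PROOF OF LEMMA 2. Put $V_i:=\psi(X_i,Y_i)-P\psi$, $M_i:=V_1+\dots+V_i$ with $M_0:=0$, and $R^2:=32n(p+t)$. The $V_i$ are independent and centered, with $|V_i|\le2b$, $\mathbb E|V_i|^2\le p$ and $\mathbb E\,V_iV_i^\top\preceq I$.

Let $\sigma$ be the first $i\le n$ with $|M_i|>R$, and let $\sigma:=n$ if there is none. Then $|M_\sigma|^2=\sum_{i=1}^n\Delta_i$, where

$$
\Delta_i:=\mathbf 1\{i\le\sigma\}\big(2\langle M_{i-1},V_i\rangle+|V_i|^2\big).
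$$

The event $\{i\le\sigma\}$ is determined by the first $i-1$ observations, and $|M_{i-1}|\le R$ on it. The hypotheses give $bR\le\sqrt8\,n$ and $4b^2\le n$. Writing $\mathbb E_{i-1}$ for the expectation given the first $i-1$ observations, we therefore have

$$
\Delta_i\le4bR+4b^2\le16n,\qquad\mathbb E_{i-1}\Delta_i\le p,\qquad\mathbb E_{i-1}\Delta_i^2\le8R^2+8b^2p .
$$

Take $s:=1/(16n)$. Since $e^x\le1+x+x^2$ for $x\le1$,

$$
\mathbb E_{i-1}e^{s\Delta_i}\le\exp\{sp+8s^2(R^2+b^2p)\}.
$$

Iterating over $i$ gives

$$
\mathbb Ee^{s|M_\sigma|^2}\le\exp\Big\{\frac p{16}+(p+t)+\frac{b^2p}{32n}\Big\}\le e^{2p+t}.
$$

As $sR^2=2p+2t$, Markov's inequality yields $\mathbb P\{|M_n|>R\}\le\mathbb P\{|M_\sigma|>R\}\le e^{-t}$. This is the claim, because $M_n=n(P_n-P)\psi$. □

PROOF OF THEOREM 2. We work on the event of Theorem 1, which does not depend on $J$ or $L$. Put $m:=\sum_{j\notin J}\lambda_j$ and $\hat m:=\sum_{j\notin J}\hat\lambda_j$.

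Write $H=H_1+H_2$, where $H_1$ and $H_2$ are the Gram matrices of the projections of $h_1,\dots,h_N$ onto $L$ and $L^\perp$. The matrix $G^{-1/2}H_1G^{-1/2}$ has rank at most $d$, and its eigenvalues lie in $[0,1]$ by the first part of (3.1). So $\operatorname{tr}(G^{-1}H_1)\le d$. Bounding $\operatorname{tr}(G^{-1}H_2)$ by the second part of (3.1), we get

$$
d_\varepsilon\le d+\frac1\varepsilon\sum_{j=1}^N\lambda_j\|P_{L^\perp}h_j\|^2\le d+\frac{m+\rho^2}{\varepsilon}.
$$

Since $64\kappa^2/(n\varepsilon)\le4\kappa/(n\eta)\le4\kappa\eta$, inequality (2.3) gives

$$
Q\le64\kappa^2\,\frac{d+t}{n}+4\kappa\eta\,(m+\rho^2),
$$

which proves (2.6). Dividing by $\varepsilon\ge16\kappa\eta$, we also obtain

$$
K\le64\kappa^2\,\frac{d+t}{n\varepsilon}+\frac{m+\rho^2}{4}.\tag{3.7}
$$

Finally, sum Lemma 1(ii) over $j\notin J$. As $k$ is nonnegative and symmetric in $x$ and $y$, this gives $\hat m\le3m+K$ and $m\le3\hat m+K$. Inserting (3.7) into the first inequality proves (2.4). Inserting it into the second and moving $m/4$ to the left proves (2.5). □
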